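# Sharp group privacy for concentrated differential privacy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dwork and Rothblum proved that a $(\tau^2/2,\tau)$-concentrated differentially private mechanism protects groups of size $s$ with subgaussian standard $s\tau+\tilde O((s\tau)^{3/2})$, provided $s\tau\log^3 s$ is small. They conjectured that the standard is at most $s\tau$. We prove the bound $s\tau+(s\tau)^2/4$ for all $s$ and $\tau$, and show that the constant $1/4$ is optimal for every $s\ge2$. The conjecture fails for every $s\ge 2$ and every $\tau>0$. For small $s\tau$, the optimal standard is $s\tau+\kappa s(s-1)\tau^2+O((s\tau)^3)$ with an explicit constant $\kappa\approx0.154$. We also determine the optimal conversion from zero-concentrated privacy to the Dwork–Rothblum notion.

## 1. Introduction

### Definitions

Let $P,Q$ be mutually absolutely continuous probability measures. Write
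$$L=\log\frac{dP}{dQ},\qquad m=\mathbb E_PL=\mathrm{KL}(P\|Q),\qquad K(\lambda)=\log \mathbb E_Pe^{\lambda L}.$$
Define nonnegative quantities $\sigma,z,d$ by
$$\sigma(P,Q)^2=\sup_{\lambda\ne0}\frac{2(K(\lambda)-m\lambda)}{\lambda^2},\qquad z(P,Q)^2=\sup_{\lambda>0}\frac{2K(\lambda)}{\lambda(\lambda+1)},\qquad d(P,Q)^2=2\,\mathrm{KL}(P\|Q).$$
Thus $\sigma(P,Q)$ is the subgaussian standard of the centered privacy loss $L-m$. We set it to $\infty$ if $m=\infty$. We use the notation $d$ for arbitrary pairs of probability measures.

A mechanism $M$ is **$(\mu,\tau)$-CDP** [DR] if its output distributions $P,Q$ on every ordered pair of adjacent databases satisfy $\mathrm{KL}(P\|Q)\le\mu$ and $\sigma(P,Q)\le\tau$. It is **$\rho$-zCDP** [BS] if all such pairs satisfy $z(P,Q)\le\sqrt{2\rho}$. A guarantee holds *for groups of size $s$* if it holds for all pairs of databases differing in at most $s$ rows.

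Since $K(-1)=0$, we always have $m\le\sigma^2/2$. So every $(\mu,\tau)$-CDP mechanism is $(\tau^2/2,\tau)$-CDP. The optimal group privacy bound is
$$T(s,\tau)=\sup\{\sigma(M(D),M(D')):\ M\text{ is }(\tau^2/2,\tau)\text{-CDP},\ D,D'\text{ differ in at most }s\text{ rows}\}.$$

### Previous results

Dwork and Rothblum [DR, Theorem 4.1] proved that, if $s\tau\log^3s$ is below a small constant, a $(\tau^2/2,\tau)$-CDP mechanism is
$$\Big(\tfrac12(s\tau)^2+\tilde O\big((s\tau)^{5/2}\big),\ \ s\tau+\tilde O\big((s\tau)^{3/2}\big)\Big)\text{-CDP}$$
for groups of size $s$. The Gaussian mechanism has the tight parameters $(s^2\tau^2/2,\,s\tau)$. They wrote: "We suspect that the tight bounds should hold for arbitrary mechanisms, and it would be interesting to close the gap." In our notation, the conjecture is $T(s,\tau)=s\tau$.

Bun and Steinke [BS, Proposition 1.9] proved that $\rho$-zCDP implies $s^2\rho$-zCDP for groups of size $s$. This gives the optimal bound $s^2\tau^2/2$ on the *mean* group privacy loss. Their partial converse from zCDP back to CDP loses constant factors, so it does not settle the question about the subgaussian standard.

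Optimal conversions are known from Rényi privacy to $f$-DP [RGCSK] and from zCDP to Gaussian DP [CPA]. Those target notions are determined by binary tests. CDP is not closed under post-processing [BS, Appendix A], so the reduction to binary tests does not apply to it. I know of no earlier improvement of the error term $\tilde O((s\tau)^{3/2})$, and of no lower bound better than $T(s,\tau)\ge s\tau$.

### New results

Put
$$\kappa=\max_{u>0}\ \frac{1-2u/\sinh 2u}{4\sqrt{u\tanh u}}\approx0.154 .$$

**Theorem 1 (group privacy).** Let $s\ge1$ be an integer and let $\tau>0$.

**(a)** Every $(\mu,\tau)$-CDP mechanism is
$$\Big(\frac{s^2\tau^2}{2},\ \ s\tau+\frac{s^2\tau^2}{4}\Big)\text{-CDP for groups of size }s .$$

**(b)** If $s\ge2$, then
$$T(s,\tau)\ \ge\ \max\Big\{\frac{s^2\tau^2}{4},\ \ s\tau+\frac{s(s-1)\tau^2}{20}\Big\}.$$

**(c)** For $s\tau\le1$, with an absolute implied constant,
$$T(s,\tau)=s\tau+\kappa\,s(s-1)\tau^2+O\big((s\tau)^3\big).$$

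Part (a) removes the smallness hypothesis and the logarithmic factors from [DR, Theorem 4.1], and improves the exponent $3/2$ to $2$. Parts (a) and (b) together give
$$\frac{(s\tau)^2}{40}\le T(s,\tau)-s\tau\le\frac{(s\tau)^2}{4}\qquad\text{for all }s\ge2,\ \tau>0 .$$
So the conjecture is false and the exponent $2$ is optimal. Letting $\tau\to\infty$ shows that $1/4$ cannot be reduced for any fixed $s\ge2$. Part (c) gives the exact second-order term in the regime studied in [DR]. We do not determine $T$ exactly at intermediate values of $s\tau$.

The upper bound comes from an optimal conversion theorem. Let
$$\Phi(x)=\sup\{\sigma(P,Q):\ z(P,Q)\le x,\ z(Q,P)\le x\}.$$
Then $\Phi(\sqrt{2\rho})$ is the best standard implied by $\rho$-zCDP. For $u\in\mathbb R$, let $B_u$ be the distribution on $\{-1,1\}$ given by $B_u(y)=e^{uy}/(2\cosh u)$. Let
$$N(u)=\sqrt{u\coth u},\qquad N(0)=1 .$$

**Theorem 2 (from zCDP to CDP).** Mechanisms with two outputs are extremal: for every $x>0$,
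$$\Phi(x)=\sup\Big\{\frac{v-u}{N(u)}:\ |u|\le v,\ z(B_u,B_v)\le x\Big\}.\tag{1}$$
Moreover $x^2/4\le\Phi(x)\le x+x^2/4$, and $\Phi(x)=x+\kappa x^2+O(x^3)$ as $x\to0$. In particular, $\rho$-zCDP implies $(\rho,\sqrt{2\rho}+\rho/2)$-CDP, and both coefficients in $\sqrt{2\rho}+\rho/2$ are optimal.

The lower bound shows that a conversion with standard $O(\sqrt\rho)$ is possible only for bounded $\rho$.

## 2. Preliminaries

We use the Donsker–Varadhan inequality
$$\mathbb E_Rf\le \mathrm{KL}(R\|P)+\log\mathbb E_Pe^f .$$
The next lemma is the standard passage from moment generating functions to entropy inequalities (compare [BG]). The inequality $z\le\sigma$ is from [BS].

**Lemma 3.** We have $d(P,Q)\le z(P,Q)\le\sigma(P,Q)$. If $z=z(P,Q)$ and $a=d(R,P)$ are finite, then
$$\mathbb E_RL\le az+z^2/2\qquad\text{and}\qquad d(R,Q)\le d(R,P)+z .\tag{2}$$

*Proof.* Jensen's inequality gives $m\lambda\le K(\lambda)$, and letting $\lambda\downarrow0$ gives $d\le z$. Since $m\le\sigma^2/2$, we have $K(\lambda)\le\sigma^2\lambda(\lambda+1)/2$ for $\lambda>0$. So $z\le\sigma$.

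Donsker–Varadhan applied to $|L|$ shows that $L$ is $R$-integrable. Applied to $\lambda L$ with $\lambda>0$, it gives
$$\mathbb E_RL\le \frac{a^2}{2\lambda}+\frac{z^2(\lambda+1)}2 .$$
Optimize over $\lambda$, and use $d(R,Q)^2=a^2+2\mathbb E_RL$. ∎

Write $S(\lambda)=2(K(\lambda)-m\lambda)/\lambda^2$, so that $\sigma^2=\sup S$. Exchanging $P$ and $Q$ replaces $K(\lambda)$ by $K(-1-\lambda)$. Hence, if $z(P,Q)\le x$ and $z(Q,P)\le x$, then
$$2m\le x^2,\qquad S(\lambda)\le x^2+\frac{x^2-2m}{\lambda}\quad\text{for }\lambda>0\text{ and for }\lambda\le-1 .\tag{3}$$

**Chains.** Call $P_0,\dots,P_s$ a *$\tau$-chain* if $\sigma(P_i,P_{i+1})\le\tau$ and $\sigma(P_{i+1},P_i)\le\tau$ for all $i<s$. A path of adjacent databases gives a $\tau$-chain. Conversely, a $\tau$-chain gives a $(\tau^2/2,\tau)$-CDP mechanism on $\{0,1\}^s$, which samples from $P_i$ when the database has $i$ ones. So $T(s,\tau)$ is the supremum of $\sigma(P_0,P_s)$ over $\tau$-chains.

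By Lemma 3 and the group privacy theorem of [BS] quoted above, every $\tau$-chain satisfies
$$z(P_i,P_j)\le|i-j|\tau .\qquad\text{In particular,}\quad T(s,\tau)\le\Phi(s\tau).\tag{4}$$

**Two-point distributions.** Let $\psi=\log\cosh$. The function $N$ is even and $N\ge1$. For $u>0$,
$$N'(u)=\frac{1-2u/\sinh2u}{2\sqrt{u\tanh u}}>0 .\tag{5}$$
This derivative tends to $0$ at $0$ and at $\infty$, so it attains its maximum, which is $2\kappa$.

The Kearns–Saul inequality [KS] states that
$$\psi(w)-\psi(u)-(w-u)\tanh u\le\frac{(w-u)^2}{2N(u)^2},\qquad\text{with equality at }w=-u .\tag{6}$$
It is the tangent-line inequality at $u^2$ for the concave function $r\mapsto\psi(\sqrt r)$.

The left side of (6) equals $\mathrm{KL}(B_u\|B_w)$. It also equals $\log\mathbb E_{y\sim B_u}e^{(w-u)(y-\tanh u)}$. So $y-\tanh u$ has subgaussian standard exactly $1/N(u)$; when $u=0$, sharpness follows by letting $w\to0$. The privacy loss of $(B_u,B_v)$ is $\psi(v)-\psi(u)-(v-u)y$. Therefore
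$$\sigma(B_u,B_v)=\frac{|v-u|}{N(u)},\qquad d(B_u,B_{-u})=\frac{2|u|}{N(u)}=2\sqrt{u\tanh u}.\tag{7}$$

Suppose $|u|\le v$, and apply (2) with $R=B_{-v}$. Since $d(R,B_v)=2v/N(v)$ and $d(R,B_u)\le(u+v)/N(v)$, we get
$$z(B_u,B_v)\ \ge\ \frac{v-u}{N(v)}\ =\ \sigma(B_v,B_u)\ \ge\ z(B_v,B_u).\tag{8}$$

## 3. Lower bounds

In this section $s\ge2$ and $x=s\tau$.

**A Gaussian mixture.** In $\mathbb R^2$, let $g_1(i)=(i\tau,0)$. Let $g_0(0),\dots,g_0(s)=g_0(0)$ traverse a regular $s$-gon with side $\tau$. For $s=2$, traverse a segment and return. Let $P_i$ be the law of $(J,\,g_J(i)+G)$, where $J$ is a fair bit and $G$ is an independent standard Gaussian vector.

For either value of $J$, the privacy loss between consecutive distributions is normal with mean $\tau^2/2$ and variance $\tau^2$. So this is a $\tau$-chain.

The loss of $(P_0,P_s)$ is $0$ when $J=0$. When $J=1$, it is normal with mean $x^2/2$ and variance $x^2$. Its total variance is $x^2/2+x^4/16$. The squared standard is at least the variance, so
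$$T(s,\tau)\ge x^2/4 .\tag{9}$$

**A chain with two outputs.** Fix $u_0>0$, put $N_0=N(u_0)$, and set $u_{i+1}=u_i+\tau N(u_i)$. By (5) and (7), $B_{u_0},\dots,B_{u_s}$ is a $\tau$-chain, and $u_i\ge u_0+i\tau N_0$. Hence
$$T(s,\tau)\ge\frac{u_s-u_0}{N_0}\ge\tau\sum_{i=0}^{s-1}\frac{N(u_0+i\tau N_0)}{N_0}\ge s\tau+\frac{s(s-1)\tau^2}{2}\min_{[u_0,\,u_0+xN_0]}N' .\tag{10}$$

**Proof of Theorem 1(b).** The first bound is (9). If $x\ge5$, then $x^2/4\ge x+x^2/20$, so (9) also gives the second bound.

If $x\le5$, take $u_0=1$. Since $N(1)<1.2$, the interval in (10) lies in $[1,7]$. The numerator in (5) is increasing, exceeds $0.44$ at $u=1$, and exceeds $0.9$ at $u=4$. Thus $N'>0.44/4$ on $[1,4]$ and $N'>0.9/6$ on $[4,7]$. So the minimum in (10) exceeds $1/10$. ∎

This argument also shows $\kappa>1/20$.

Taking $u_0$ in (10) to be a maximizer of $N'$ gives the lower bound in Theorem 1(c). Since $\Phi(x)\ge T(s,x/s)$ for every $s$, we get $\Phi(x)\ge x^2/4$. Letting $s\to\infty$ gives $\Phi(x)\ge x+\kappa x^2-O(x^3)$ for $x\le1$.

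## 4. Reduction to two outputs

In place of post-processing, we use the classical interpolation method for Chebyshev systems [KaS]. Zeros are counted with multiplicity. Recall that, by Rolle's theorem, a nontrivial linear combination of $n$ distinct real exponentials has at most $n-1$ real zeros.

**Lemma 4.** Let $X,Y$ be real random variables, where $Y$ takes exactly two values and $\mathbb EX=\mathbb EY$.

**(a)** Suppose $\mathbb Ee^{-X}=\mathbb Ee^{-Y}$, and $\mathbb Ee^{\beta X}\le\mathbb Ee^{\beta Y}$ for some $\beta>0$. Then $\mathbb Ee^{\lambda X}\le\mathbb Ee^{\lambda Y}$ for all $\lambda\in[-1,\beta]$.

**(b)** Suppose $\mathbb Ee^{tX}=\mathbb Ee^{tY}$ and $\mathbb E[Xe^{tX}]=\mathbb E[Ye^{tY}]$ for some $t>0$. Then $\mathbb EX^2\ge\mathbb EY^2$.

*Proof.* (a) We may assume $\lambda\notin\{-1,0,\beta\}$. Four homogeneous linear equations in five unknowns have a nonzero solution. So there is a nonzero function
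$$f(y)=c_1+c_2y+c_3e^{-y}+c_4e^{\lambda y}+c_5e^{\beta y}$$
with $f=f'=0$ at both values of $Y$.

Such an $f$ is not affine. So $f''$ has at most two zeros, and at most one if any of $c_3,c_4,c_5$ vanishes. By Rolle's theorem, $c_3c_4c_5\neq0$, the two prescribed zeros of $f$ are exactly double, and $f$ has no other zeros. After a change of sign, $f\ge0$.

The behaviour at $\pm\infty$ gives $c_3,c_5>0$. Since $f''$ has a zero, $c_4<0$. Finally $f(Y)=0$, so
$$0\le\mathbb Ef(X)-\mathbb Ef(Y)\le c_4\big(\mathbb Ee^{\lambda X}-\mathbb Ee^{\lambda Y}\big).$$

(b) We may assume $\mathbb EX^2<\infty$. Choose a nonzero function
$$f(y)=c_1+c_2y+c_3y^2+(c_4+c_5y)e^{ty}$$
with $f=f'=0$ at both values of $Y$. It is not a polynomial of degree at most two. So $f'''$ is a nonzero affine function times $e^{ty}$, and has at most one zero. As before, we may take $f\ge0$.

Letting $y\to-\infty$ gives $c_3\ge0$. If $c_3=0$, then $f''$ has at most one zero, contradicting Rolle's theorem. So $c_3>0$, and
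$$0\le\mathbb Ef(X)-\mathbb Ef(Y)=c_3(\mathbb EX^2-\mathbb EY^2).\qquad∎$$

**Proof of (1).** By (8), every pair on the right of (1) also satisfies $z(B_v,B_u)\le x$. Together with (7), this gives "$\ge$".

For the converse, let $z(P,Q)\le x$ and $z(Q,P)\le x$. We may assume $m=\mathrm{KL}(P\|Q)>0$.

*Step 1: two-point pairs with the same mean loss.* For fixed $u$, the function $v\mapsto\mathrm{KL}(B_u\|B_v)$ has derivative $\tanh v-\tanh u$, and increases from $0$ to $\infty$ on $[u,\infty)$. Let $v(u)>u$ be the point where it equals $m$. Then $v(u)$ is continuous in $u$.

Let $u_0<0$ solve $2u_0\tanh u_0=m$. By (7), $v(u_0)=-u_0$. Also $v(u)\ge|u|$ for all $u\ge u_0$. This is clear for $u\ge0$, and for $u_0\le u<0$ it follows from $\mathrm{KL}(B_u\|B_{-u})\le m$.

*Step 2: the last admissible pair.* Let
$$I=\{u\ge u_0:\ z(B_u,B_{v(u)})\le x\}.$$
This set is closed, because $z^2$ is a supremum of continuous functions of $u$. It contains $u_0$, because there $z\le\sigma=\sqrt{2m}\le x$.

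It is also bounded. Let $u\in I$ be positive and put $h=v(u)-u$. By (8) and $v\coth v\le1+v$, we have $h^2\le x^2(1+u+h)$. So $h=O_x(1+\sqrt u)$. On the other hand, $m\le h(1-\tanh u)\le2he^{-2u}$. These two bounds are incompatible for large $u$.

Let $u_1=\max I$.

*Step 3: comparison.* Fix $u>u_1$, and mark the quantities belonging to $(B_u,B_{v(u)})$ with a tilde. Since $u\notin I$, there is $\beta>0$ with
$$\tilde K(\beta)>x^2\beta(\beta+1)/2\ge K(\beta).$$
Both privacy losses have mean $m$, and $K(-1)=\tilde K(-1)=0$. Lemma 4(a) therefore gives
$$S(\lambda)\le\tilde S(\lambda)\le\tilde\sigma^2\qquad\text{for }\lambda\in[-1,\beta]\setminus\{0\}.$$
For $\lambda>\beta$ or $\lambda<-1$, (3) gives
$$S(\lambda)\le x^2+\frac{x^2-2m}{\beta}<\tilde S(\beta)\le\tilde\sigma^2 .$$
Hence $\sigma(P,Q)\le\tilde\sigma=(v(u)-u)/N(u)$. Let $u\downarrow u_1$. The pair $(u_1,v(u_1))$ is admissible in (1), which proves "$\le$". ∎

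## 5. The bound $x+x^2/4$

**Proposition 5.** If $|u|\le v$ and $z=z(B_u,B_v)$, then $(v-u)/N(u)\le z+z^2/4$.

*Proof.* Put $h=v-u$, $N=N(u)$ and $\theta=\tanh u$. We may assume $h>0$. Define $x>0$ by
$$x+x^2/4=\sigma:=h/N ,$$
and suppose for a contradiction that $z<x$. We first record three facts.

*Fact 1.*
$$\text{If }\psi(h)<x^2/2,\text{ then }x>3.\tag{11}$$
Since $h\ge\sigma$, it suffices to show that $\psi(r+r^2/4)\ge r^2/2$ for $0\le r\le3$. For $0<r\le1$, the inequality $e^{r^2}\ge1+r^2$ gives
$$\frac{d}{dr}\operatorname{arcosh}\big(e^{r^2/2}\big)=\frac{r}{\sqrt{1-e^{-r^2}}}\le\sqrt{1+r^2}\le1+\frac r2 ,$$
and we integrate from $0$. For $1\le r\le3$, use $\psi(w)\ge w-\log2$ and $r-r^2/4\ge3/4>\log2$.

*Fact 2.* The mean loss of $(B_u,B_v)$ is $m=F(\theta)$, where
$$F(r)=\log(\cosh h+r\sinh h)-rh .$$
This function is concave on $[-1,1]$, and
$$F(0)=\psi(h),\qquad F(1)=0,\qquad F(-\tanh(h/2))=h\tanh(h/2)\ge\psi(h).\tag{12}$$
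The last inequality holds because $\psi(h)=\int_0^h\tanh$ and $\tanh$ is concave on $[0,h]$.

*Fact 3.* Let $b=\frac12\log(1+e^{2u})$. Then
$$1<\frac{b-u}{Nx}+\frac{\sqrt b}{N}.\tag{13}$$
To see this, let $R$ be the point mass at $-1$. Then $d(R,B_u)=2\sqrt b$ and $d(R,B_v)\ge2\sqrt v$. So (2) gives $v<b+x\sqrt b+x^2/4$. Now use $v-u=N(x+x^2/4)\ge Nx+x^2/4$.

**Case $u\ge0$.** Take $R=B_{-u}$, and let $a=d(R,B_u)=2\sqrt{u\theta}\ge2\theta$. Then $\mathbb E_RL=m+2h\theta=m+a\sigma$. By (2), $m+a\sigma<ax+x^2/2$. Substituting $\sigma=x+x^2/4$ gives
$$m<\frac{x^2}2\Big(1-\frac a2\Big)\le\frac{x^2}{2}(1-\theta).$$
Concavity and (12) give $m\ge(1-\theta)\psi(h)$. So $x>3$ by (11).

Put $\ell=b-u=\frac12\log(1+e^{-2u})$. Then $\ell\le e^{-2u}/2\le(1-\theta)/2$. Since $u/N^2=\theta$, we also have $b/N^2\le\theta+\ell$. The right side of (13) is therefore at most
$$\frac\ell3+\sqrt{\theta+\ell}\ \le\ \frac\ell3+\frac{1+\theta+\ell}{2}\ \le\ \frac{1+\theta}2+\ell\ \le\ 1 .$$
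This is a contradiction.

**Case $u<0$.** Here $h\ge2|u|$, so $-\tanh(h/2)\le\theta<0$. Concavity and (12) give
$$\psi(h)\le m\le z^2/2<x^2/2 .$$
So $x>3$ by (11). Also $x>d(B_u,B_v)\ge d(B_u,B_{-u})=2|u|/N$.

If $|u|\le3/4$, use $b\le\frac12\log2<0.35$. The right side of (13) is at most $1.1/3+0.6<1$.

If $|u|>3/4$, then $b\le e^{-3/2}/2<1/8$. The right side of (13) is at most $1/24+1/2+1/\sqrt8<1$.

Both alternatives contradict (13). ∎

Proposition 5 and (1) give $\Phi(x)\le x+x^2/4$.

**Proof of Theorem 1(a).** By (4), $T(s,\tau)\le\Phi(s\tau)\le s\tau+s^2\tau^2/4$. By (4) and $d\le z$, the mean group loss is at most $s^2\tau^2/2$. ∎

## 6. The second-order term

It remains to prove the upper bounds in the expansions of $\Phi$ and $T$. In this section $c,C$ denote positive absolute constants, which may change from line to line. All $O(\cdot)$ terms have absolute constants.

Call $Z$ *1-subgaussian* if $k(t):=\log\mathbb Ee^{tZ}\le t^2/2$ for all real $t$. Then $\mathbb EZ=0$. Put
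$$\eta(t)=\frac{2k(t)}{t^2}=2\int_0^1(1-r)\,k''(rt)\,dr .$$
We have $0\le\eta\le1$ and $\eta(0)=\operatorname{Var}Z$. On each compact interval, $\eta'$ and $\eta''$ are bounded uniformly in $Z$. This follows from $\mathbb Ee^{tZ}\ge1$ and $\mathbb E[|Z|^je^{tZ}]\le2\,j!\,e^{(|t|+1)^2/2}$.

If $0<r\le1$ and $\sigma(P,Q)\le r$, then $Z=(L-m)/r$ is 1-subgaussian under $P$. The identity $K(-1)=0$ becomes
$$2m=r^2\eta(-r)=r^2\operatorname{Var}Z+O(r^3).\tag{14}$$

### 6.1 A tangency point

**Lemma 6.** If $Z$ is 1-subgaussian and $k(t)=t^2/2$ for some $t>0$, then $1-\operatorname{Var}Z\le2\kappa t$.

*Proof.* Choose $u>0$ with $t=2\sqrt{u\tanh u}=2u/N(u)$. Let $Y=N(u)(\tanh u-y)$ with $y\sim B_u$. By (6), $Y$ is 1-subgaussian with equality at $t$.

The cumulant generating functions of $Y$ and $Z$ both touch $r\mapsto r^2/2$ from below at $t$. So they have the same value and the same derivative there. Lemma 4(b) and (5) give
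$$\operatorname{Var}Z\ge\operatorname{Var}Y=\frac{2u}{\sinh2u}=1-tN'(u)\ge1-2\kappa t.\qquad∎$$

**Lemma 7.** There are absolute constants $x_0,t_0>0$ with the following property. Suppose that
$$0<x\le x_0,\qquad z(P,Q)\le x,\qquad z(Q,P)\le x,\qquad\sigma:=\sigma(P,Q)\ge x+x^2/40 .$$
Let $Z=(L-m)/\sigma$ under $P$. Then $k(t)=t^2/2$ for some $t\in[t_0,40]$.

Moreover, put $dR=e^{tZ-t^2/2}\,dP$, $V=\operatorname{Var}_PZ$ and $\gamma=(1-V)/(2t)$. Then
$$0\le\gamma\le\kappa,\qquad d(R,P)=t,\qquad d(R,Q)=t+\sigma-\gamma x^2+O(x^3).\tag{15}$$

*Proof.* Take $x_0\le1/2$. Section 5 gives $\sigma\le x+x^2/4\le2x\le1$, and the hypothesis gives $\sigma^2-x^2\ge x^3/20$.

The function $S(\lambda)=\sigma^2\eta(\sigma\lambda)$ is continuous on $\mathbb R$, with supremum $\sigma^2>x^2$. By (3), the supremum is attained at some $\lambda>-1$. Put $t=\sigma\lambda$. Then $\eta(t)=1$ and $\eta'(t)=0$. If $\lambda>0$, then (3) gives $x^3/20\le x^2/\lambda$. So in all cases $-\sigma<t\le40$.

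Next,
$$(\sigma^2-x^2)(1+\lambda)\le\sigma^2-2m .$$
For $\lambda>0$ this is a rearrangement of (3), and for $-1<\lambda\le0$ it follows from $2m\le x^2$. By (14) and Taylor's theorem at $t$, the right side equals
$$\sigma^2(1-\eta(-\sigma))\le C\sigma^2(t+\sigma)^2 .$$
Dividing by $1+\lambda=(t+\sigma)/\sigma$ gives $x^3/20\le C\sigma^3(t+\sigma)$. Hence $t+\sigma\ge c$. For $x_0$ small enough, $t\ge t_0:=c/2$.

Lemma 6 gives $0\le\gamma\le\kappa$. Since $\mathbb E_RZ=k'(t)=t$, we have $d(R,P)=t$ and
$$d(R,Q)^2=t^2+2m+2\sigma t=(t+\sigma)^2-(\sigma^2-2m).$$
By (14) and $\sigma=x+O(x^2)$, we have $\sigma^2-2m=(1-V)x^2+O(x^3)$. Taking square roots and using $t\ge t_0$ proves (15). ∎

**End of the proof of Theorem 2.** Let $z(P,Q),z(Q,P)\le x\le x_0$. If $\sigma<x+x^2/40$, then $\sigma\le x+\kappa x^2$ because $\kappa>1/20$. Otherwise, combine (15) with the bound $d(R,Q)\le t+x$ from (2). This gives $\sigma\le x+\kappa x^2+O(x^3)$. The lower bounds were proved in Section 3. ∎

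### 6.2 From $s^2$ to $s(s-1)$

For a chain, we improve the bound $d(R,Q)\le t+x$ by about $\gamma\tau^2$ at each step. This requires a stability estimate. Let $H(P,P')$ be the $L^2$ distance between the square roots of the densities of $P$ and $P'$. Recall that $H(P,P')^2\le\mathrm{KL}(P\|P')$.

**Lemma 8.** Let $P,R,P',R'$ be mutually absolutely continuous. Put $U=\log(dR/dP)$ and $U'=\log(dR'/dP')$. If $\mathbb E_Pe^{2|U|}\le A$ and $\mathbb E_{P'}e^{2|U'|}\le A$, then
$$|\operatorname{Var}_PU-\operatorname{Var}_{P'}U'|\le C_A\big(H(P,P')+H(R,R')\big),$$
where $C_A$ depends only on $A$.

*Proof.* For $p,r>0$, put $w=2\log(r/p)$ and $F_j(p,r)=p^2w^j$ for $j=1,2$. Then
$$\partial_pF_j=2p(w^j-jw^{j-1}),\qquad\partial_rF_j=2jp\,e^{-w/2}w^{j-1}.$$
Both are bounded in absolute value by $C\,G(p,r)$, where
$$G(p,r)=p(e^w+e^{-w})=p\big((r/p)^2+(r/p)^{-2}\big).$$
The function $G$ is convex, being the perspective of $y\mapsto y^2+y^{-2}$. Integrating along a segment gives
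$$|F_j(p,r)-F_j(p',r')|\le C\big(G(p,r)+G(p',r')\big)\big(|p-p'|+|r-r'|\big).$$

Now let $p,r,p',r'$ be the square roots of the densities of $P,R,P',R'$. Then $\int G(p,r)^2\le4A$ and $\int G(p',r')^2\le4A$. By Cauchy–Schwarz,
$$|\mathbb E_PU^j-\mathbb E_{P'}(U')^j|\le C\sqrt A\,\big(H(P,P')+H(R,R')\big)\qquad(j=1,2).$$
Both first moments are at most $A$ in absolute value, so the claim follows. ∎

**End of the proof of Theorem 1(c).** Clearly $T(1,\tau)=\tau$, so let $s\ge2$ and $x=s\tau$. By part (a), we may assume $x\le\min(x_0,t_0/2)$.

Let $P_0,\dots,P_s$ be a $\tau$-chain and put $\sigma=\sigma(P_0,P_s)$. Since $\kappa s(s-1)\tau^2\ge x^2/40$, we may assume $\sigma\ge x+x^2/40$. By (4), Lemma 7 applies to $(P_0,P_s)$. Let $t,R,V,\gamma$ be as in that lemma.

Put $a_i=d(R,P_i)$. By (2) and (4), $|a_i-t|\le x$, so $t_0/2\le a_i\le41$. For $0\le i<s$, define
$$m_i=\mathrm{KL}(P_i\|P_{i+1}),\qquad Z_i=\frac1\tau\Big(\log\frac{dP_i}{dP_{i+1}}-m_i\Big).$$
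Under $P_i$, the variable $Z_i$ is 1-subgaussian. Let $k_i$ be its cumulant generating function and $V_i$ its variance. Set
$$dR_i=e^{a_iZ_i-k_i(a_i)}\,dP_i,\qquad\varepsilon_i=\mathrm{KL}(R\|R_i).$$

*The increment of $a_i$.* We have
$$\varepsilon_i=a_i^2/2-a_i\mathbb E_RZ_i+k_i(a_i)\le a_i^2-a_i\mathbb E_RZ_i .$$
Therefore
$$a_{i+1}^2=a_i^2+2m_i+2\tau\,\mathbb E_RZ_i\le(a_i+\tau)^2-(\tau^2-2m_i)-\frac{2\tau\varepsilon_i}{a_i}.$$
By (14), $\tau^2-2m_i=(1-V_i)\tau^2+O(\tau^3)$. Apply $\sqrt{y^2-\delta}\le y-\delta/(2y)$ with $y=a_i+\tau=t+O(x)$. This gives
$$a_{i+1}-a_i\le\tau-\frac{1-V_i}{2t}\,\tau^2-c\tau\varepsilon_i+C\tau^2x .\tag{16}$$

*Comparing $V_i$ with $V$.* Apply Lemma 8 to the pairs $(P_0,R)$ and $(P_i,R_i)$. The log-densities are $tZ-t^2/2$ and $a_iZ_i-k_i(a_i)$. Since $t,a_i\le41$ and $0\le k_i(a_i)\le a_i^2/2$, the hypothesis holds with an absolute constant $A$. Also $H(P_0,P_i)\le x$ and $H(R,R_i)\le\sqrt{\varepsilon_i}$. Hence $|t^2V-a_i^2V_i|\le C(x+\sqrt{\varepsilon_i})$. Using $t\ge t_0$, $|a_i-t|\le x$ and $V_i\le1$, we obtain
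$$|V-V_i|\le C(x+\sqrt{\varepsilon_i}).$$

*Conclusion.* Substitute this into (16). Maximizing the quadratic in $\sqrt{\varepsilon_i}$ shows that $C\tau^2\sqrt{\varepsilon_i}-c\tau\varepsilon_i\le C^2\tau^3/(4c)$. So
$$a_{i+1}-a_i\le\tau-\gamma\tau^2+C\tau^2x .$$
Summing over $i$ gives $d(R,P_s)\le t+x-\gamma s\tau^2+Cx^3$. Comparing with (15),
$$\sigma\le x+\gamma(x^2-s\tau^2)+Cx^3\le s\tau+\kappa\,s(s-1)\tau^2+C(s\tau)^3 .$$
The matching lower bound was proved in Section 3. ∎
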